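\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ep}{\epsilon}
\newcommand{\ZAS}{\mathrm{ZAS}}
\newcommand{\BH}{\mathrm{BH}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Zero area singularities, black holes and the mean curvature of the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
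\maketitle

\begin{abstract}
We prove the Riemannian ZAS inequality for any number of zero area singularities, together with Bray's conjectured extension to manifolds that also contain black holes. Both follow from a sharp lower bound for the ADM mass of a manifold with arbitrary compact boundary. We use convex duality to construct a second fundamental form that traps the boundary, and then apply the spacetime positive mass theorem or the recent spacetime Penrose inequality.
\end{abstract}

\section{Introduction}

The Schwarzschild metric $(1+m/2r)^4\delta$ has a horizon when $m>0$. When $m<0$ it degenerates along a sphere, which is the model for Bray's zero area singularities (ZAS) \cite{BrayINI,BJ}. A collection $\Pi$ of these has a mass $m_\ZAS(\Pi)\le0$. The Riemannian ZAS inequality asserts that the ADM mass $m$ is at least $m_\ZAS(\Pi)$ when the scalar curvature is nonnegative.

Robbins \cite{Robbins} proved this for a single singularity in dimension three. He used inverse mean curvature flow \cite{HI}, whose monotonicity formula needs connected surfaces. For several singularities, Bray and Jauregui \cite{BJ} reduced the inequality to their conformal conjecture; see \cite{BraySurvey} for higher dimensions and \cite{Jauregui,Kumar} for partial results on that conjecture. Bray also conjectured a combined inequality for black holes and ZAS \cite[Conjecture 37]{BJ}.

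Our main result, Theorem~\ref{main}, is that combined inequality in every dimension $n\ge3$:
\begin{equation}\label{intro1}
 m\ \ge\ \frac12\Big(\frac A\omega\Big)^{\frac{n-2}{n-1}}+m_\ZAS(\Pi).
\end{equation}
Here $\omega=|\Sph|$ and $A$ is the least area needed to enclose the horizons and singularities. Their number and topology are arbitrary, and the singularities need not be regular. We deduce \eqref{intro1} from an inequality that holds for \emph{every} smooth compact boundary (Theorem~\ref{boundary}). In dimension three it reads
\begin{equation}\label{intro2}
 m\ \ge\ \sqrt{\frac{A}{16\pi}}-\Big(\frac1{16\pi}\int_{\partial M}H_+^{4/3}\,dA\Big)^{3/2}.
\end{equation}
This strengthens the Hawking mass bound of \cite{HI} and removes its connectedness hypothesis. Other mass bounds for non-minimal boundaries, under conditions on the boundary data, appear in \cite{HM,MM,EKM}.

The idea of the proof comes from the Painlev\'e--Gullstrand slicing. A Schwarzschild metric of mass $m$ occurs as a slice of the Schwarzschild spacetime of any larger mass, with second fundamental form of size $r^{-n/2}$. We find a similar tensor on an arbitrary manifold, large enough to trap the boundary. Its existence is a convex problem. We solve it using the duality between stresses and vector fields of bounded deformation familiar from plasticity \cite{Temam}. The conformal conjecture is neither used nor proved.

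The area terms in \eqref{intro1} and \eqref{intro2} rest on the spacetime Penrose inequality of the 2026 preprint \cite{OAI}, which we quote as Theorem~\ref{SP}. The ZAS inequality $m\ge m_\ZAS(\Pi)$ for $3\le n\le7$ does not depend on that preprint. Nor does its case of equality for regular singularities (Theorem~\ref{rigid}). We do not classify equality in the remaining cases.

\section{Definitions}

\subsection{Asymptotically Flat Manifolds}

Throughout, $M$ is a connected orientable $n$-manifold, $n\ge3$, with nonempty compact boundary. We use the conjugate exponents
\[
 p=\frac{2(n-1)}n,\qquad q=\frac{2(n-1)}{n-2}.
\]

\begin{defn}
$(M,g)$ is \emph{asymptotically flat} if the complement of a compact set is diffeomorphic to the exterior of a ball in $\R^n$, on which $g-\delta=O_2(r^{-\tau})$ for some $\tau>(n-2)/2$ and the scalar curvature $R_g$ is integrable. Its \emph{ADM mass} is
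\[
 m=\lim_{r\to\infty}\frac1{2(n-1)\omega}\int_{S_r}(g_{ij,i}-g_{ii,j})\frac{x^j}r\,dA .
\]
\end{defn}

This is decay of the type used in \cite{BJ}, rather than the variant from \cite{HI} used in \cite{Robbins}. Further ends, if present, can be cut off along large spheres, which become boundary components of negative mean curvature.

A \emph{surface} is a smooth closed hypersurface in the interior of $M$, possibly disconnected, that bounds a compact neighborhood of $\partial M$. On surfaces and on $\partial M$, the unit normal $\nu$ points toward infinity. We write $H$ for its tangential divergence and $H_+=\max(H,0)$.

\begin{defn}
The \emph{enclosing area} $A=A(M,g)$ is the infimum of the areas of surfaces. For $\Sigma$ a surface or a smooth boundary, set
\[
 m_\BH(A)=\frac12\Big(\frac A\omega\Big)^{\frac{n-2}{n-1}},\qquad
 \mu(\Sigma)=\frac12\Big(\frac1\omega\int_\Sigma\Big(\frac{H_+}{n-1}\Big)^p dA\Big)^{2/p}.
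\]
\end{defn}

Under a conformal change $\tilde g=u^{4/(n-2)}g$ we have
\begin{equation}\label{conf}
 d\tilde A=u^q\,dA,\qquad \tilde H_+^p\,d\tilde A=\big(Hu+q\,\nu(u)\big)_+^p\,dA .
\end{equation}
If $u=1+cr^{2-n}+o(r^{2-n})$ is harmonic near infinity, the mass changes by $2c$.

For symmetric 2-tensors put
\[
 \hat k=(\tr k)g-k,\qquad \sigma(k,l)=\ip{\hat k}{l}=\tr k\,\tr l-\ip kl .
\]
The trace of $k$ along $\partial M$ is $\hat k(\nu,\nu)$.

\begin{defn}
Data $(M,g,k)$, smooth up to $\partial M$, are \emph{admissible} if:
\begin{enumerate}
\item[(i)] $g-\delta=O_j(r^{2-n})$ and $k=O_j(r^{1-n})$ for every $j$;
\item[(ii)] the dominant energy condition $R_g+\sigma(k,k)\ge2|\Div\hat k|$ holds, and both sides are integrable;
\item[(iii)] the boundary is weakly trapped, that is, $H+\hat k(\nu,\nu)\le0$.
\end{enumerate}
Their ADM energy $E$ is the ADM mass of $g$.
\end{defn}

\subsection{Zero Area Singularities and Their Mass}

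Now write $\partial M=S\sqcup\Pi$, each part a union of components, and suppose only that $g$ is smooth on $M\setminus\Pi$. The part $S$ may be empty. A sequence $\Sigma_i$ \emph{converges} to $\Pi$ if the $\Sigma_i$ are smooth graphs over $\Pi$, in a collar, of positive functions tending to zero in $C^1$. We write $M_i$ for the region outside $\Sigma_i$, so that $\partial M_i=S\sqcup\Sigma_i$.

\begin{defn}[\cite{BrayINI,BJ,BraySurvey}]
$\Pi$ consists of \emph{zero area singularities} if $|\Sigma_i|\to0$ whenever $\Sigma_i$ converges to $\Pi$. They are \emph{regular} if $g=\varphi^{4/(n-2)}\bar g$, where $\bar g$ and $\varphi$ are smooth up to $\Pi$, $\varphi>0$ off $\Pi$, and $\varphi=0$, $d\varphi\ne0$ on $\Pi$. In that case
\[
 m_\reg(\Pi)=-\frac2{(n-2)^2}\Big(\frac1\omega\int_\Pi\bar\nu(\varphi)^p\,d\bar A\Big)^{2/p},
\]
which does not depend on the \emph{resolution} $(\bar g,\varphi)$.
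\end{defn}

\begin{defn}[\cite{BJ,Robbins}]
Let $\varphi_i$ be harmonic on $M_i$, equal to $0$ on $\Sigma_i$, and equal to $1$ on $S$ and at infinity. Set
\[
 m_\reg(\Sigma_i)=-\frac2{(n-2)^2}\Big(\frac1\omega\int_{\Sigma_i}\nu(\varphi_i)^p\,dA\Big)^{2/p},\qquad
 m_\ZAS(\Pi)=\sup_{\{\Sigma_i\}}\limsup_{i\to\infty}m_\reg(\Sigma_i),
\]
where the supremum is over sequences converging to $\Pi$.
\end{defn}

This mass depends only on the metric near $\Pi$ \cite[Lemma 3.2 and Corollary 3.3]{Robbins}, so the condition on $S$ is only a convenience. Our proof uses only that the graphs converge uniformly and that their areas tend to zero. It therefore also covers the $C^2$ convention of \cite{Robbins}.

\section{Fundamental Results}

In this section $g$ is smooth up to $\partial M$. The goal is Proposition~\ref{data}, which traps the boundary at an energy cost arbitrarily close to $\mu(\partial M)$. We first simplify the end.

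\begin{lemma}\label{density}
Let $(M,g)$ be asymptotically flat with $R_g\ge0$, and let $\ep>0$. There is a metric $g'\ge(1-\ep)g$ with $R_{g'}\ge0$ that is Schwarzschild outside a compact set, and whose values of $m$ and $\mu(\partial M)$ are within $\ep$ of those of $g$.
\end{lemma}

\begin{proof}
We use the density theorem of Schoen and Yau \cite{SY,Lee}: cut $g$ off to the flat metric far out, and restore $R\ge0$ by a conformal factor equal to $1$ on $\partial M$. As the cutoff recedes, the masses converge, and the factor tends to $1$ uniformly and in $C^1$ near $\partial M$. So we may assume $g=U^{4/(n-2)}\delta$ near infinity, with $U=1+\alpha r^{2-n}+O(r^{1-n})$ harmonic.

Following \cite{BrayThesis}, put $U'=1-\eta(2\rho)^{2-n}+(\alpha+\eta)r^{2-n}$ with $\eta>0$ small. For large $\rho$ we have $U'>U$ at $r=\rho$, and $U-U'$ has a positive lower bound on $r\ge4\rho$. On $r\ge\rho$ replace $U$ by $\frac12(U+U'-\vartheta(U-U'))$, where $\vartheta$ is smooth, convex and equal to the absolute value outside a tiny interval. This function is superharmonic. It equals $U$ near $r=\rho$ and $U'$ for $r\ge4\rho$. The new mass is $2(1-\eta(2\rho)^{2-n})(\alpha+\eta)$, which is close to $2\alpha$.
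\end{proof}

For the rest of the section, $g$ has a \emph{Schwarzschild end}: for $r\ge r_0$,
\begin{equation}\label{end}
 g=V^{-2}dr^2+r^2g_{\Sph},\qquad V^2=1-2mr^{2-n},
\end{equation}
where $m$ has any sign. There we write $\nu=V\partial_r$ and $x=r\theta$ with $\theta\in\Sph$. Fix a smooth nondecreasing function $\psi$ with $\psi=0$ on $(-\infty,1]$ and $\psi=1$ on $[2,\infty)$. Put $\psi_\rho=\psi(r/\rho)$ and $U_\rho=\{\rho<r<4\rho\}$.

For functions $a(r)$ and $f(\theta)$, define tensors $k[a]$ and $k_f$ on the end by
\[
 k[a]=a\,g+ra'\,\nu\otimes\nu,\qquad \hat k_f=f\,r^{1-n}\,\nu\otimes\nu .
\]
For any positive function $V(r)$ in \eqref{end}, direct calculation gives
\begin{gather}
 \Div\widehat{k[a]}=\Div\hat k_f=0,\qquad \widehat{k[a]}\,\nu=(n-1)a\,\nu,\label{rad1}\\
 \sigma(k[a],k[a])=(n-1)r^{1-n}(r^na^2)',\qquad R_g=(n-1)r^{1-n}\big(r^{n-2}(1-V^2)\big)'.\label{rad2}
\end{gather}
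The Painlev\'e--Gullstrand tensor is $\kappa=k[r^{-n/2}]=r^{-n/2}(g-\frac n2\nu\otimes\nu)$. The tensors $k_f$ will carry linear momentum.

\subsection{Expanding Vector Fields}

At each point, $\sigma$ is a Lorentzian form on symmetric tensors. Its future cone is
\[
 \C=\{k:\ |k|\le\tr k\},
\]
which contains $g$ in its interior. We use three standard properties of such a cone.
\begin{itemize}
\item $D\in\C$ if and only if $\sigma(k,D)\ge0$ for all $k\in\C$.
\item If $k\ne0$ is null, $D\in\C$ and $\sigma(k,D)=0$, then $D$ is a multiple of $k$.
\item $\sigma(k+l,k+l)\ge\sigma(l,l)$ for $k,l\in\C$.
\end{itemize}
For a unit vector $e$, we have $\hat k(e,e)\ge0$ on $\C$. Also $g-\frac n2e\otimes e$ is a null element of $\C$, so
\begin{equation}\label{null}
 \tr D+(q-1)D(e,e)=\tfrac2{n-2}\,\sigma\big(g-\tfrac n2e\otimes e,D\big)\ge0\qquad(D\in\C).
\end{equation}

\begin{defn}
A vector field $Y\in L^1_{\rm loc}$ is \emph{expanding} if the distribution $D=\sym\nabla Y$ is a measure with values in $\C$.
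\end{defn}

If $Y$ is smooth and expanding, $e=Y/|Y|$ and $2\le s\le q$, then \eqref{null} gives
\begin{equation}\label{power}
 \Div(|Y|^{s-1}Y)=|Y|^{s-1}\big(\tr D+(s-1)D(e,e)\big)\ge\frac{q-s}{q-1}\,|Y|^{s-1}|D| .
\end{equation}
This is where the exponents $q$ and $p$ come from. For gradient fields it is the observation of Trudinger and Wang \cite{TW} that 2-convex functions are $(q+1)$-subharmonic. We need a version for rough fields.

\begin{lemma}\label{chain}
If $Y$ is expanding and $L>0$, then $\Xi=\min(|Y|,L)^{q-1}Y$ satisfies $\Div\Xi\ge0$ in the sense of distributions.
\end{lemma}

\begin{proof}
Work in a chart, where $D_{ij}=\partial_{(i}Y_{j)}-\Gamma_{ij}^lY_l$. Mollify the components $Y_j$ at scale $\ep$ to get $Y^\ep$. Since $Y\in L^1_{\rm loc}$, the tensor $D^\ep=\sym\nabla Y^\ep$ differs from the mollification of $D$ by $o(1)$ in $L^1_{\rm loc}$. The cone varies in a Lipschitz way with the base point, so the mollification of $D$ is within $O(\ep)$ of $\C$ in $L^1_{\rm loc}$. Hence $\dist(D^\ep,\C)\to0$ in $L^1_{\rm loc}$.

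The field $\Xi^\ep$ formed from $Y^\ep$ is Lipschitz. Almost everywhere,
\[
 \Div\Xi^\ep=\min(|Y^\ep|,L)^{q-1}\big(\tr D^\ep+\vartheta D^\ep(e,e)\big)\quad\text{with }\vartheta\in\{0,q-1\}.
\]
By \eqref{null} this is at least $-CL^{q-1}\dist(D^\ep,\C)$. Since $\Xi^\ep\to\Xi$ in $L^1_{\rm loc}$, the lemma follows.
\end{proof}

\begin{lemma}\label{reverse}
There are $P>q$ and $C$ such that, for large $\rho$, every expanding field on the end satisfies
\[
 \Big(\rho^{-n}\int_{\rho<r<2\rho}|Y|^P\Big)^{1/P}\le C\rho^{-n}\int_{\rho/2<r<5\rho/2}|Y| .
\]
\end{lemma}

\begin{proof}
We first reduce to smooth $Y$. Averaging over rotations against a smooth approximate identity on $SO(n)$ preserves the expanding condition. So we may assume that $\|Y(t,\cdot)\|_{C^1(\Sph)}$ is locally integrable in the radial arclength $t$.

Trivialize the tensor bundles by radial parallel transport. Then $\C$ is independent of $t$, and
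\[
 D=B_0\,\partial_tY+r^{-1}B_1Y+r^{-1}VB_2Y .
\]
Here the $B_i$ are independent of $t$, the operators $B_0,B_2$ are algebraic, and $B_1$ is of first order on $\Sph$. Mollifying in $t$ at scale $\ep$ commutes with this expression up to an error bounded by $C\int_{t-\ep}^{t+\ep}\|Y\|_{C^1(\Sph)}$, which tends to zero locally uniformly. Since $\sym\nabla(r\nu)=Vg$, adding a small multiple of $r\nu$ puts $D$ back in $\C$. Thus on each annulus $Y$ is an $L^1$ limit of smooth expanding fields. By Fatou's lemma it suffices to treat those.

Rescale so that $\rho=1$; the metric is then $C^2$ close to $\delta$. Let $y=|Y|$, let $W$ be the antisymmetric part of $\nabla Y$, and let $\Omega_t=\{1-t<r<2+t\}$. Take $0\le t<t'\le\frac12$ and put $d=t'-t$. Multiplying \eqref{power} by a cutoff and integrating gives
\begin{equation}\label{cacc}
 \int_{\Omega_t}y^{s-1}|D|\le C_s\,d^{-1}\int_{\Omega_{t'}}y^s\qquad(2\le s<q).
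\end{equation}
Next we use the identity
\[
 \sigma(D,D)+|W|^2=\mathrm{Rc}(Y,Y)+\Div\big(2Y\Div Y-\Div(Y\otimes Y)\big).
\]
Integrate it against a cutoff, and use $\sigma(D,D)\ge0$ and \eqref{cacc} with $s=2$. This gives
\[
 \int_{\Omega_t}|W|^2\le Cd^{-2}\int_{\Omega_{t'}}y^2 .
\]
Now take $s=1+q/2<q$. Since $|\nabla y^s|\le s\,y^{s-1}|D|+s\,y^{q/2}|W|$, these two estimates yield
\[
 \int_{\Omega_t}|\nabla y^s|\le Cd^{-1}\|y\|^s_{L^q(\Omega_{t'})}.
\]
Put $P=sn/(n-1)$. Then $P>q$, because $n(2n-3)>2(n-1)^2$. The Sobolev inequality, interpolation and Young's inequality give, for some $N$,
\[
 \|y\|_{L^P(\Omega_t)}\le Cd^{-1/s}\|y\|_{L^q(\Omega_{t'})}\le\tfrac12\|y\|_{L^P(\Omega_{t'})}+Cd^{-N}\|y\|_{L^1(\Omega_{1/2})}.
\]
Iterating along $t_j=\frac14(1-\beta^j)$, with $\beta<1$ and $2\beta^N>1$, removes the first term on the right.
\end{proof}

The next lemma describes expanding fields at infinity. Write $F(r)=\int_{S_r}\ip Y\nu\,dA$.

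\begin{lemma}\label{asym}
Let $Y$ be expanding on the end. Suppose that for large $\rho$,
\[
 \int_{U_\rho}|Y|\le C\rho^{n+1/4},\qquad |D|(U_\rho)\le C\rho^{n/2}.
\]
\begin{enumerate}
\item[(a)] There is $v\in\R^n$ with $\rho^{-n}\int_{U_\rho}|Y-v|\le C\rho^{1-n/2}$.
\item[(b)] If $v=0$, then $r^{-n/2}F(r)$ has a finite limit $\omega c$, and
\[
 \liminf_{\rho\to\infty}\int|Y|^q|\nabla\psi_\rho|\le\omega|c|^q .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The Christoffel symbols are $O(r^{1-n})$. So the Euclidean symmetrized derivative of $Y$ has mass at most $C\rho^{n/2}+C\rho^{5/4}\le C\rho^{n/2}$ on $U_\rho$. The Korn--Poincar\'e inequality for fields of bounded deformation \cite[Chapter II]{Temam} provides Euclidean Killing fields $v_\rho+\Omega_\rho x$ with
\[
 \rho^{-n}\int_{U_\rho}|Y-v_\rho-\Omega_\rho x|\le C\rho^{1-n/2}.
\]
Comparing on $U_\rho\cap U_{2\rho}$ gives $|v_\rho-v_{2\rho}|+\rho|\Omega_\rho-\Omega_{2\rho}|\le C\rho^{1-n/2}$. Summing over dyadic scales, we may use a single field $v+\Omega x$ for all $\rho$. The growth bound on $Y$ forces $\Omega=0$.

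(b) By \eqref{rad1}, the field $\hat\kappa Y$ has divergence $\sigma(\kappa,D)\ge0$ and flux $(n-1)r^{-n/2}F(r)$. So $r^{-n/2}F(r)$ is nondecreasing, after a change on a null set. By (a) it is bounded, and the limit exists.

The fields $Y_\rho(x)=\rho^{n/2-1}Y(\rho x)$ have locally bounded $L^1$ norm and deformation on $\R^n\setminus\{0\}$. By compactness \cite[Chapter II]{Temam}, a subsequence converges in $L^1_{\rm loc}$ to a field $Z$. By Lemma~\ref{reverse} it also converges in $L^q(\{1<r<2\})$. The limit is expanding for $\delta$, and
\begin{equation}\label{Zbounds}
 \rho^{-n}\int_{U_\rho}|Z|\le C\rho^{1-n/2},\qquad r^{-n/2}\int_{S_r}\ip Z\theta\,dA=\omega c .
\end{equation}
Thus $\hat\kappa Z$ has constant flux, and the nonnegative measure $\sigma(\kappa,\sym\partial Z)$ vanishes. Since $\kappa$ is null, $\sym\partial Z$ is a scalar measure times $\delta-\frac n2\theta\otimes\theta$.

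Write $Z=\alpha\theta+X$ with $X\perp\theta$, and let $\nabla$ now denote the connection of $\Sph$. The tangential, mixed and radial parts of $r\sym\partial Z$ are
\[
 \sym\nabla X+\alpha\,g_{\Sph},\qquad \tfrac12(r\partial_rX-X+\nabla\alpha),\qquad r\partial_r\alpha .
\]
The first is pure trace, so $X$ is a conformal Killing field on almost every sphere. Hence $X=K(r)+\nabla\beta(r)$, with $K$ a Killing field and $\beta$ a first spherical harmonic.

The second vanishes, so $r\partial_rK=K$ and $\alpha=\alpha_0(r)+\beta-r\partial_r\beta$. Comparing the third with the first gives $r\partial_r\alpha=(1-\frac n2)(\alpha-\beta)$. Therefore
\[
 r\partial_r\alpha_0=\big(1-\tfrac n2\big)\alpha_0,\qquad (r\partial_r)^2\beta=\big(2-\tfrac n2\big)r\partial_r\beta .
\]
So $K$ is proportional to $r$, and $\beta$ is a combination of $1$ and $r^{2-n/2}$ (or $\log r$ if $n=4$). Letting $\rho\to\infty$ in \eqref{Zbounds} shows that $K=0$ and $\beta=0$. Hence $Z=c\,r^{1-n/2}\theta$. Along the subsequence,
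\[
 \int|Y|^q|\nabla\psi_\rho|\ \longrightarrow\ \int|Z|^q\psi'(r)\,dx=\omega|c|^q. \qedhere
\]
\end{proof}

\subsection{Trapping the Boundary}

Choose a smooth positive function $\zeta$ on $[r_0,\infty)$ with $\zeta'>0$, equal to $c_0r^n$ near $r_0$ and to $1-r^{-1/4}$ for large $r$. Put $a=r^{-n/2}\zeta^{1/2}$. The tensor $k_0=k[a]$ equals $\sqrt{c_0}\,g$ near $r_0$, and we extend it to all of $M$ by that formula.

By \eqref{rad1} and \eqref{rad2}, $\Div\hat k_0=0$ and $k_0$ lies in the interior of $\C$. For large $r$,
\begin{equation}\label{margin}
 \sigma(k_0,k_0)=\tfrac{n-1}4\,r^{-n-1/4},\qquad |k_0||k_f|+|k_f|^2=O(r^{-n-1/2}).
\end{equation}
So for every $\lambda>0$ and $f\in C^\infty(\Sph)$, the tensor $\lambda k_0+k_f$ lies in $\C$ for large $r$.

The next proposition is the central step. It makes no assumption on the curvature of $g$ away from the end.

\begin{prop}\label{key}
Let $\lambda>\sqrt{2\mu(\partial M)}$, and let $w$ be a positive constant multiple of $\sigma(k_0,k_0)$. There is a smooth symmetric tensor $k$ on $M$ such that:
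\begin{enumerate}
\item[(i)] $k\in\C$ everywhere, and $\hat k(\nu,\nu)\ge H$ on $\partial M$;
\item[(ii)] $k=\lambda k_0+k_f$ outside a compact set, for some $f\in C^\infty(\Sph)$;
\item[(iii)] $|\Div\hat k|<w$ everywhere.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\K$ be the convex set of smooth tensors satisfying (i) and (ii). Let $t$ be the distance from $\partial M$. Take any smooth $\eta\ge H_+$ on $\partial M$, extended to a collar independently of $t$. For any $f$, small $\ep$ and large $\rho$, the set $\K$ contains
\begin{equation}\label{test}
 \frac{\eta}{n-1}\big(1-\psi(t/\ep)\big)g+\psi_\rho\,(\lambda k_0+k_f).
\end{equation}
For $k\in\K$, the field $\Div\hat k$ has compact support.

Suppose that no element of $\K$ satisfies (iii). Give the continuous compactly supported vector fields $J$ on $M$ the norm $\sup|J|/w$. Then the convex set $\{\Div\hat k:k\in\K\}$ misses the open unit ball. By the Hahn--Banach and Riesz theorems, there is a vector-valued measure $Y$ on $M$ with
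\begin{equation}\label{sep}
 \int w\,d|Y|\le1,\qquad \int\ip{\Div\hat k}{dY}\le-1\quad\text{for all }k\in\K .
\end{equation}

\emph{Step 1: $Y$ is expanding.} Attach an open collar to $M$, extend $g$ smoothly, and extend $Y$ by zero. Let $l$ be a smooth compactly supported $\C$-valued tensor on this larger manifold. If $k\in\K$, then $k+sl\in\K$ for all $s>0$. Letting $s\to\infty$ in \eqref{sep} gives
\begin{equation}\label{rec}
 \int\ip{\Div\hat l}{dY}\le0 .
\end{equation}
Thus the distribution $D=\sym\nabla Y$ pairs nonnegatively with $\hat l$. Since $\C$ has nonempty interior and is self-dual for $\sigma$, it follows that $D$ is a $\C$-valued measure.

A distribution whose symmetrized derivative is a measure is locally integrable \cite[Chapter II]{Temam}. So $Y$ is an expanding field on the larger manifold, and it vanishes on the added collar. In particular, for almost every $r$, $F(r)$ is the total mass inside $S_r$ of the measure $\Div Y\ge|D|$. Hence $F$ is nonnegative and nondecreasing.

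\emph{Step 2: the boundary value.} In the collar of $\partial M$ put $Y_t=\ip Y{\partial_t}$. Its derivative $\partial_tY_t=D(\partial_t,\partial_t)$ is a measure. So as $t\downarrow0$, outside a null set of $t$, the function $Y_t$ converges in $L^1(\partial M)$ to a function $b$. For smooth $\eta$,
\[
 \int\big\langle\nabla\big(\eta(1-\psi(t/\ep))\big),Y\big\rangle\ \longrightarrow\ -\int_{\partial M}\eta\,b\,dA\qquad(\ep\to0).
\]
By \eqref{rec} this limit is nonpositive whenever $\eta\ge0$. So $b\ge0$.

Insert \eqref{test} into \eqref{sep}, let $\ep\to0$, and let $\eta$ tend uniformly to $H_+$. Using \eqref{rad1}, we find for each $f$ and all large $\rho$ that
\begin{equation}\label{dual}
 1+(n-1)\lambda\int\psi_\rho'\,aF\,dr+\int\psi_\rho'\int_{\Sph}f\ip Y\nu\,d\theta\,dr\ \le\ \int_{\partial M}H_+b\,dA .
\end{equation}

\emph{Step 3: behavior at infinity.} Taking $f=0$ in \eqref{dual} gives $F(\rho)\le C\rho^{n/2}$, and hence $|D|(U_\rho)\le C\rho^{n/2}$. The first inequality in \eqref{sep} gives $\int_{U_\rho}|Y|\le C\rho^{n+1/4}$. So Lemma~\ref{asym} applies.

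Letting $\rho\to\infty$ in \eqref{dual} shows that $\int_{\Sph}f\ip v\theta\,d\theta$ has an upper bound independent of $f$. Therefore $v=0$. Lemma~\ref{asym}(b) now provides a number $c$, which is nonnegative because $F\ge0$. Taking $f=0$ again,
\begin{equation}\label{lower}
 1+(n-1)\lambda\,\omega c\le\int_{\partial M}H_+b\,dA .
\end{equation}

\emph{Step 4: comparison of fluxes.} Apply Lemma~\ref{chain} with the test function $\psi(t/\ep)(1-\psi_\rho)$. This gives
\[
 \int\ep^{-1}\psi'(t/\ep)\,\ip\Xi{\partial_t}\le\int|Y|^q|\nabla\psi_\rho| .
\]
Define a Lipschitz function by $G(z)=\min(z,L)^{q-1}z$ for $z\ge0$ and $G(z)=L^{q-1}z$ for $z<0$. Then $\ip\Xi{\partial_t}\ge G(Y_t)$. So the lower limit of the left side as $\ep\to0$ is at least $\int_{\partial M}G(b)\,dA$.

Let $L\to\infty$, using $b\ge0$, and then let $\rho\to\infty$. Lemma~\ref{asym}(b) gives $\int_{\partial M}b^q\,dA\le\omega c^q$. By H\"older's inequality,
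\[
 \int_{\partial M}H_+b\,dA\le\|H_+\|_{L^p}\,\omega^{1/q}c=(n-1)\sqrt{2\mu(\partial M)}\;\omega c\le(n-1)\lambda\,\omega c .
\]
This contradicts \eqref{lower}.
\end{proof}

It remains to convert the slowly decaying part of $k$ into ADM energy.

\begin{prop}\label{data}
Suppose that $R_g\ge0$ and that $g$ has a Schwarzschild end of mass $m$. For every $\Lambda>\sqrt{2\mu(\partial M)}$ there are admissible data $(M,g',k')$ with $g'\ge g$ and $E=m+\Lambda^2/2$.
\end{prop}

\begin{proof}
Choose $\lambda$ with $\sqrt{2\mu(\partial M)}<\lambda<\Lambda$, and put $\ep=\Lambda-\lambda$. Let $k_1$ be given by Proposition~\ref{key} with $w=\frac12\ep^2\sigma(k_0,k_0)$. Set $k=k_1+\ep k_0$. Then $\hat k(\nu,\nu)\ge H$ on $\partial M$, and
\[
 R_g+\sigma(k,k)\ge\ep^2\sigma(k_0,k_0)=2w>2|\Div\hat k| .
\]
For large $r$ we have $k=k[\Lambda a]+k_f$.

We modify the data on $r\ge\rho$, for $\rho$ large. Put
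\[
 a_\rho=(1-\psi_\rho)\Lambda a,\qquad V_\rho^2=V^2-r^2(\Lambda^2a^2-a_\rho^2),\qquad g'=V_\rho^{-2}dr^2+r^2g_{\Sph}.
\]
Let $k'=k[a_\rho]+k_f$, with both terms formed using $g'$. On the rest of $M$ keep $(g',k')=(g,k)$. The new data are smooth, and $g'\ge g$.

On $r\ge\rho$, \eqref{rad1} gives $\Div\hat k'=0$. Moreover
\[
 r^{n-2}(1-V_\rho^2)+r^na_\rho^2=2m+\Lambda^2\zeta .
\]
Since $|k[a_\rho]|\le Cr^{-n/2}$ uniformly in $\rho$, \eqref{rad2} gives
\[
 R_{g'}+\sigma(k',k')=\tfrac{n-1}4\Lambda^2r^{-n-1/4}+O(r^{-n-1/2}),
\]
also uniformly in $\rho$. For large $\rho$ this is positive and integrable.

On $r\ge2\rho$ we have $k'=k_f$ and $V_\rho^2=1-(2m+\Lambda^2\zeta)r^{2-n}$. So the required decay holds and $E=m+\Lambda^2/2$. Finally, replace $k'$ by $-k'$. This preserves the energy condition and makes the boundary weakly trapped.
\end{proof}

\section{Zero Area Singularity Results}

\subsection{Manifolds with Smooth Boundary}

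We use the following two theorems, stated only for admissible data. In both, $\mathbf P$ is the ADM linear momentum.

\begin{thm}[Lee, Lesourd and Unger \cite{LLU}]\label{PMT}
If $3\le n\le7$, admissible data satisfy $E\ge|\mathbf P|$.
\end{thm}

\begin{thm}[Theorem 1.3 and Corollary 1.4 of \cite{OAI}]\label{SP}
For every $n\ge3$, admissible data with enclosing area $A>0$ satisfy $E>|\mathbf P|$ and $\sqrt{E^2-|\mathbf P|^2}\ge m_\BH(A)$.
\end{thm}

The infimum in \cite{OAI} allows surfaces that touch $\partial M$. Pushing them off the boundary shows that it equals ours. The condition $A>0$ is automatic here, because the capacitary potential of $\partial M$ has bounded gradient and the same nonzero flux through every surface.

\begin{thm}\label{boundary}
Let $(M^n,g)$ be asymptotically flat and smooth up to $\partial M$, with $R_g\ge0$. Then
\begin{equation}\label{master}
 m\ \ge\ m_\BH(A)-\mu(\partial M).
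\end{equation}
For $3\le n\le7$, the weaker bound $m\ge-\mu(\partial M)$ requires only Theorem~\ref{PMT}.
\end{thm}

\begin{proof}
By Lemma~\ref{density} we may assume that the end is Schwarzschild. Take the data of Proposition~\ref{data}. Since $g'\ge g$, we have $A(M,g')\ge A(M,g)$. Theorem~\ref{SP} gives $m+\Lambda^2/2\ge m_\BH(A)$. For $n\le7$, Theorem~\ref{PMT} gives $m+\Lambda^2/2\ge0$. Now let $\Lambda^2/2$ decrease to $\mu(\partial M)$.
\end{proof}

Equality holds in \eqref{master} outside every centered sphere in the exterior of a Schwarzschild metric, whatever the sign of its mass. Indeed, in the notation of \eqref{end}, such a sphere has $m_\BH=\frac12r^{n-2}$ and $\mu=\frac12r^{n-2}V^2$.

Call a boundary, or a union of its components, \emph{outer-minimizing} if no hypersurface enclosing it has smaller area. H\"older's inequality gives the following bound by the Hawking mass.

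\begin{cor}
In Theorem~\ref{boundary}, suppose that $\Sigma=\partial M$ is outer-minimizing. Then, whether or not $\Sigma$ is connected,
\[
 m\ge\frac12\Big(\frac{|\Sigma|}\omega\Big)^{\frac{n-2}{n-1}}
 -\frac1{2\omega}\Big(\frac{|\Sigma|}\omega\Big)^{\frac1{n-1}}\int_\Sigma\Big(\frac H{n-1}\Big)^2dA .
\]
For $n=3$ this is $m\ge\sqrt{|\Sigma|/16\pi}\,\big(1-\frac1{16\pi}\int_\Sigma H^2\,dA\big)$.
\end{cor}

\subsection{Zero Area Singularities and Black Holes}

We return to $\partial M=S\sqcup\Pi$, and treat regular singularities first.

\begin{prop}\label{regular}
Let $(M^n,g)$ be asymptotically flat with $R_g\ge0$. Suppose that $H\le0$ on $S$ and that $\Pi$ consists of regular ZAS. Then $m\ge m_\BH(A)+m_\reg(\Pi)$.
\end{prop}

\begin{proof}
Take a resolution $(\bar g,\varphi)$ and let $\Sigma_i$ be the level set $\{\varphi=1/i\}$ near $\Pi$. By \eqref{conf}, $\mu(\Sigma_i)\to-m_\reg(\Pi)$. Apply Theorem~\ref{boundary} to $M_i$, noting that $A(M_i,g)\ge A$ and that $S$ contributes nothing to $\mu$.
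\end{proof}

\begin{thm}\label{main}
Let $(M^n,g)$, $n\ge3$, be asymptotically flat with $R_g\ge0$. Suppose that $\partial M=S\sqcup\Pi$, where $H\le0$ on $S$ and $\Pi$ consists of any finite number of ZAS. Then
\[
 m\ \ge\ m_\BH(A)+m_\ZAS(\Pi).
\]
In particular:
\begin{enumerate}
\item[(a)] $m\ge m_\ZAS(\Pi)$. For $3\le n\le7$ this does not use Theorem~\ref{SP}.
\item[(b)] If $S$ is minimal and outer-minimizing, then $m\ge m_\BH(|S|)+m_\ZAS(\Pi)$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\Sigma_i$ converge to $\Pi$. There is nothing to prove if $m_\reg(\Sigma_i)\to-\infty$. So we pass to a subsequence along which $m_\reg(\Sigma_i)$ converges to its finite upper limit. The capacities then tend to zero:
\[
 \int_{M_i}|\nabla\varphi_i|^2=\int_{\Sigma_i}\nu(\varphi_i)\,dA\le\|\nu(\varphi_i)\|_{L^p(\Sigma_i)}\,|\Sigma_i|^{1/q}\longrightarrow0 .
\]
Fix $j$. The Sobolev inequality outside a fixed surface closer to $\Pi$, together with interior estimates, shows that $\varphi_i\to1$ uniformly on $\Sigma_j$. By the maximum principle, $\theta_i=\inf_{M_j}\varphi_i\to1$.

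For large $i$ and $0<\ep<1$, put $u=\ep+(1-\ep)\varphi_i$ and $\tilde g=u^{4/(n-2)}g$ on $M_i$. This metric is smooth up to $\partial M_i$ and has nonnegative scalar curvature. Since $u\le1$, its mass is at most $m$. On $S$ we have $u=1$ and $\nu(u)\le0$, so $\tilde H\le0$ there. By \eqref{conf},
\[
 \mu_{\tilde g}(\partial M_i)\longrightarrow-m_\reg(\Sigma_i)\qquad\text{as }\ep\to0 .
\]

Next we bound the enclosing area of $\tilde g$. Let $N$ be a surface in $M_i$; after a small perturbation it is transverse to $\Sigma_j$. Take the union of the regions enclosed by $N$ and $\Sigma_j$, and round its corners. This shows that $A\le|N\cap M_j|_g+|\Sigma_j|_g$. Since $u\ge\theta_i$ on $M_j$, it follows that
\[
 A(M_i,\tilde g)\ge\theta_i^q\,\big(A-|\Sigma_j|\big)_+ .
\]
Apply Theorem~\ref{boundary} to $\tilde g$ and let $\ep\to0$:
\[
 m\ge m_\BH\big(\theta_i^q(A-|\Sigma_j|)_+\big)+m_\reg(\Sigma_i).
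\]
Let $i\to\infty$ and then $j\to\infty$, and take the supremum over sequences. This proves the main inequality.

For (a), the same argument works with the bound $m\ge-\mu$ in place of \eqref{master}. For (b), let $N$ be any surface in $M$. For large $i$, the hypersurface $N\cup\Sigma_i$ bounds a compact region together with $S$. Hence $|N|+|\Sigma_i|\ge|S|$, and so $A\ge|S|$.
\end{proof}

Part (a) is the Riemannian ZAS inequality, and part (b) is Bray's combined conjecture.

\subsection{Capacity and the Case of Equality}

We use the mass--capacity inequality, due to Bray \cite[Theorem 9]{Bray} for $n=3$; see \cite{HM} for $3\le n\le7$.

\begin{thm}\label{masscap}
Let $(M^n,\bar g)$, $3\le n\le7$, be asymptotically flat with nonnegative scalar curvature and smooth minimal boundary. Let $\varphi=1-\mathfrak c\,r^{2-n}+o(r^{2-n})$ be harmonic and vanish on $\partial M$. Then the mass of $\bar g$ is at least $\mathfrak c$. Equality holds only for the exterior of the horizon in a Schwarzschild manifold.
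\end{thm}

\begin{thm}\label{rigid}
Let $(M^n,g)$, $3\le n\le7$, be asymptotically flat with $R_g\ge0$, and let $\partial M=\Pi$ consist of regular ZAS. If $m=m_\reg(\Pi)$, then $(M,g)$ is the Schwarzschild manifold of mass $m<0$. In particular, $\Pi$ is connected.
\end{thm}

\begin{proof}
We use Theorem~\ref{boundary} and Proposition~\ref{regular} only without their area terms, so Theorem~\ref{SP} is not needed.

\emph{Step 1: $R_g=0$.} Take a resolution $(\bar g,\varphi)$ with $\varphi=1$ near infinity. Let $0\le\chi\le1$ be a compactly supported cutoff equal to $1$ on a large compact set, and put
\[
 L=-\tfrac{4(n-1)}{n-2}\bar\Delta+R_{\bar g}-(1-\chi)R_g\varphi^{4/(n-2)} .
\]
The potential of $L$ is smooth and compactly supported, and $L\varphi=\chi R_g\varphi^{(n+2)/(n-2)}\ge0$.

This operator satisfies the maximum principle. Indeed, suppose that $Lz\ge0$, that $z\ge0$ on $\Pi$ and at infinity, and that $c=\inf z/\varphi<0$. The strong maximum principle and Hopf's lemma give $z-c\varphi\ge\ep\varphi$ for some $\ep>0$, a contradiction. By the Fredholm alternative, the Dirichlet problem for $L$ with a prescribed limit at infinity is therefore solvable.

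Let $L\varphi_0=0$, with $\varphi_0=0$ on $\Pi$ and $\varphi_0\to1$. Then $0<\varphi_0\le\varphi$ off $\Pi$, and $0<\bar\nu(\varphi_0)\le\bar\nu(\varphi)$ on $\Pi$. So $\varphi_0^{4/(n-2)}\bar g$ has nonnegative scalar curvature and regular mass at least $m_\reg(\Pi)$. If $\chi R_g\not\equiv0$, then $\varphi-\varphi_0$ is positive and harmonic near infinity, so this metric has ADM mass less than $m$. That contradicts Proposition~\ref{regular}. Hence $R_g=0$.

\emph{Step 2: choice of resolution.} Solve $Lz=0$ with $z\to1$ and $z=c\,\bar\nu(\varphi)^{(n-2)/n}$ on $\Pi$, where $c>0$. Replace $(\bar g,\varphi)$ by $(z^{4/(n-2)}\bar g,\varphi/z)$. Now $\bar g$ is scalar flat, $\varphi$ is harmonic, and $\bar\nu(\varphi)$ is a constant $\gamma$.

The product $\gamma|\Pi|_{\bar g}^{1/(n-1)}$ is proportional to $1/c$. So we can arrange that $\gamma=\frac{n-2}2(|\Pi|_{\bar g}/\omega)^{-1/(n-1)}$. Then
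\[
 \mathfrak c=\frac{\gamma|\Pi|_{\bar g}}{(n-2)\omega}=-m_\reg(\Pi),
\]
and $\bar g$ has mass $m+2\mathfrak c=\mathfrak c$.

\emph{Step 3: $\Pi$ is minimal for $\bar g$.} Let $\xi$ be $\bar g$-harmonic, tending to zero at infinity, and of one strict sign on $\Pi$. For small $\ep>0$ put $u=\varphi+\ep\xi$, and consider $u^{4/(n-2)}\bar g$ on $\{u>0\}$. Its mass is
\[
 m_\ep=m-\frac{2\ep}{(n-2)\omega}\int_\Pi\bar\nu(\xi)\,d\bar A .
\]
If $\xi>0$, this metric has smooth boundary $\Pi$. If $\xi<0$, it has regular ZAS along $\{u=0\}$. By Theorem~\ref{boundary} or Proposition~\ref{regular}, respectively,
\begin{equation}\label{var}
 m_\ep+\frac2{(n-2)^2}\Big(\frac{I_\ep}\omega\Big)^{2/p}\ge0,
\end{equation}
where in the two cases
\[
 I_\ep=\int_\Pi\big(\bar\nu(u)+\bar Hu/q\big)^p\,d\bar A\qquad\text{or}\qquad I_\ep=\int_{\{u=0\}}|\bar\nabla u|^p\,d\bar A .
\]
Equality holds in \eqref{var} at $\ep=0$.

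In the second case the zero set moves with initial normal speed $-\xi/\gamma$, and $\bar\nabla^2\varphi(\bar\nu,\bar\nu)=-\bar H\gamma$. So in both cases
\[
 I_0'=p\gamma^{p-1}\int_\Pi\big(\bar\nu(\xi)+\bar H\xi/q\big)\,d\bar A .
\]
The derivative of the left side of \eqref{var} at $\ep=0$ is therefore $\frac1{(n-1)\omega}\int_\Pi\bar H\xi\,d\bar A$. This is nonnegative for all positive and all negative boundary values of $\xi$. Hence $\bar H=0$.

By Theorem~\ref{masscap}, $\bar g=(1+\frac{\mathfrak c}2r^{2-n})^{4/(n-2)}\delta$ outside its horizon. Then $\varphi=(1-\frac{\mathfrak c}2r^{2-n})/(1+\frac{\mathfrak c}2r^{2-n})$, and $g$ is the Schwarzschild metric of mass $-\mathfrak c$.
\end{proof}

\end{document}
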